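\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\def\l{\lambda}
\def\k{\kappa}
\def\e{\varepsilon}
\def\E{\mathrm{e}}
\def\iu{\mathrm{i}}
\def\Odr{\mathcal{O}}
\def\di{\,\mathrm{d}}
\def\R{\mathbb{R}}
\def\wt{\widetilde}
\def\wh{\widehat}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\ind}{ind}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

\title{\textbf{Waveguides coupled by distant windows: non-vanishing
leading terms and the threshold case}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small We study the Dirichlet Laplacian in two adjacent strips of
arbitrary widths connected by windows of arbitrary lengths. For two
distant windows we find the exact number of bound states, prove that
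they are simple, and obtain a non-zero leading asymptotic term for each
of them. This includes the threshold case, which we treat for any number
of windows. It also decides a non-vanishing conjecture of Borisov and
Exner: the conjecture is true at the one-window eigenvalues and fails
between any two of them. If the widths are equal, or differ at least by
the factor two, the discrete spectrum is simple for every arrangement of
the windows. For nearly equal widths it need not be.}
\end{quote}

\section{Introduction}

An opening in the wall between two parallel hard-wall channels traps a
quantum particle, although almost every classical trajectory escapes
from it. For one such window the bound states are well understood. Their
number grows with the window length, and each new one emerges from a
threshold resonance when the length passes a critical value
\cite{ESTV}, \cite{BEG}, \cite{B1}.

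Two windows far apart form a waveguide counterpart of the double well.
Borisov and Exner analyzed equal windows between equal strips, including
critical windows, with the help of the mirror symmetry \cite{BE1}. In
\cite{BE2} they removed the symmetry and found the asymptotics of the
eigenvalues which stay away from the essential spectrum. Two questions
were left open there. First, the coefficients in the asymptotics were
shown to be non-zero only at the bottom of the spectrum, and their
non-vanishing in general was stated as a conjecture. Thus for higher
levels it was not known how large the shift is, or whether a degenerate
level splits at all. Second, the eigenvalues approaching the threshold
were postponed. The results on abstract distant perturbations in
\cite{B2} have the same two limitations, while the later papers
\cite{BG}, \cite{BK} deal with resonances and complex eigenvalues in
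other models. We are not aware of an answer to either question in the
literature.

The aim of this paper is to answer both. We show that a degenerate level
always splits at the first order. The conjecture is nevertheless false
as stated, and where it fails we find the true leading term. At the
threshold, an eigenvalue appears if and only if all the windows are
critical. We also study the simplicity of the spectrum when the
distances are not large.

We work with the Dirichlet-to-Neumann form on the windows, which was
used for small windows by H\"anel and Weidl \cite{HW}. Its symbol
changes sign only once on the half-line, and this forces the Fourier
transforms of its null vectors to have only real zeros. The proof adapts
the device of dividing out a zero, used by Trench for Toeplitz matrices
\cite{T}. Related recent results are a real-zeros theorem for ground
states of convolution forms \cite{CS} and the simplicity of eigenvalues
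of nonlocal operators on one interval \cite{KW}. For arbitrary sets of
windows we use instead an exponential weight in the manner of Combes and
Thomas \cite{CT}.

The results are formulated in the next section. Section~3 deals with one
window, Section~4 contains the reduction for distant windows, and the
proofs are completed in Section~5.

\section{Statement of the problem and main results}

Let $\Pi^+:=\R\times(0,\pi)$ and $\Pi^-:=\R\times(-d,0)$, where
$0<d\leqslant\pi$. The windows form the set
\[
W:=\bigcup_{k=1}^N(l_k-a_k,l_k+a_k),\qquad l_1<\ldots<l_N,
\]
the intervals having disjoint closures. By $H_W$ we denote the Dirichlet
Laplacian in $\Pi^+\cup\Pi^-\cup(W\times\{0\})$. For $W=I_a:=(-a,a)$ the
domain is denoted by $\Pi_a$ and the operator by $H(a)$.

We call $a>0$ \emph{critical} if the Dirichlet problem for
$-\Delta\phi=\phi$ in $\Pi_a$ has a solution $\phi=\phi(\cdot,a)$ which
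belongs to $W_2^1$ on bounded parts of $\Pi_a$, is bounded for large
$|x_1|$, is even in $x_2$ if $d=\pi$, and tends to $\sin x_2$ in $\Pi^+$
as $x_1\to+\infty$. We need the following facts from \cite{ESTV} and
\cite[Lemmas~1.1, 2.1, Theorem~1.1]{B1}.

\begin{proposition}\label{known}
The essential spectrum of $H(a)$ is $[1,+\infty)$. The discrete spectrum
consists of finitely many simple eigenvalues
$\l_1(a)<\ldots<\l_{n(a)}(a)$, $n(a)\geqslant1$, which exceed
$\nu_0:=\pi^2/(\pi+d)^2$. They are continuous in $a$, and $\l_1(a)\to1$
as $a\to0$. The critical values form an infinite sequence and are
exactly the points where $n(a)$ jumps. For each of them $\phi$ is
unique.
\end{proposition}

Comparison with one long window shows that the spectrum of $H_W$ below
the threshold $1$ also consists of finitely many eigenvalues. The word
``eigenvalue'' will refer to these, counted with multiplicity.

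Let $1=\nu_1<\nu_2<\ldots$ be the distinct members of the two sequences
$\{m^2\}$ and $\{\pi^2m^2/d^2\}$, $m\geqslant1$. Let $w_j$ be
$2\nu_j/\pi$, $2\nu_j/d$, or the sum of these numbers, according as
$\nu_j$ belongs to the first sequence only, to the second only, or to
both. Thus $w_1=2\tau/\pi$, where $\tau:=1$ for $d<\pi$ and $\tau:=2$
for $d=\pi$. For $\l<1$ we put
\[
\k_j:=\sqrt{\nu_j-\l},\qquad b_j:=\frac{w_j}{2\k_j},\qquad
\rho_j:=\sqrt{\nu_j-1},\qquad \rho:=\rho_2 .
\]
For a compactly supported function $u$ on the line we write
\[
\wt u(s):=\int_\R u(t)\,\E^{st}\di t ,
\]
and for a function on the waveguide the tilde refers to its trace on
$x_2=0$.

Let $\psi_n$ be the real normalized eigenfunctions of $H(a)$. If $\l<1$
is not an eigenvalue, let $U=U(\cdot,\l,a)\in W_2^1(\Pi_a)$ be the
solution of
\[
(\Delta+\l)U=0\ \text{ in }\Pi^\pm,\quad U=0\ \text{ on }\partial\Pi_a,
\quad \frac{\partial U}{\partial x_2}\Big|_{x_2=-0}^{x_2=+0}
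=\E^{\k_1x_1}\ \text{ on }I_a .
\]
The asymptotics in \cite{BE2} are expressed through the amplitudes of
the first transverse mode at infinity,
\[
c(\l_n,a):=\frac{\wt\psi_n(\k_1)}{\pi\k_1},\qquad
c(\l,a):=\frac{\wt U(\k_1)}{\pi\k_1}\quad
\text{if $\l$ is not an eigenvalue}.
\]
It is proved there that $c(\l,a)\neq0$ for $\l\leqslant\l_1(a)$ and for
$\l=\l_2(a)$, and conjectured that this holds for all $\l<1$.

\begin{theorem}\label{thA}
Let $a>0$ and $0<d\leqslant\pi$.
\begin{enumerate}
\item[(i)] All zeros of $\wt\psi_n$ lie on the imaginary axis. In
particular, $c(\l_n,a)\neq0$ for every $n$.
\item[(ii)] If $a$ is critical, then $\wt\phi(s)>0$ for all $s>0$.
\item[(iii)] The function $c(\cdot,a)$ has a zero in each interval
$(\l_n(a),\l_{n+1}(a))$. At any zero of $c(\cdot,a)$ one has
$\wt U(s)<0$ for all $s>\k_1$.
\end{enumerate}
\end{theorem}

In view of (i) we fix the sign of each one-window eigenfunction by
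requiring $\wt\psi_n(s)>0$ for $s>0$. The next theorem concerns two
windows of half-lengths $a_\pm$ centered at $\pm L/2$, with
$L\to+\infty$.

\begin{theorem}\label{thB}
Let $\l_*$ be an eigenvalue of $H(a_-)$ with the eigenfunction $\psi_-$,
and let $\k_j$, $b_j$ be evaluated at $\l_*$.
\begin{enumerate}
\item[(i)] If $\l_*$ is also an eigenvalue of $H(a_+)$, with the
eigenfunction $\psi_+$, then exactly two eigenvalues of $H_W$ converge
to $\l_*$. They are simple, and
\[
\l^\pm(L)=\l_*\pm\mu\,\E^{-\k_1L}+\Odr\big(L\E^{-2\k_1L}+\E^{-\k_2L}\big),
\quad \mu:=b_1\wt\psi_-(\k_1)\wt\psi_+(\k_1)>0 .
\]
\end{enumerate}
Otherwise exactly one eigenvalue $\l(L)$ converges to $\l_*$. Put
$U:=U(\cdot,\l_*,a_+)$ and
$\chi(L):=L\E^{-2\k_1L}+\E^{-(\k_2-\k_1)L}$.
\begin{enumerate}
\item[(ii)] If $c(\l_*,a_+)\neq0$, then
\[
\l(L)=\l_*+\mu_1\E^{-2\k_1L}\big(1+\Odr(\chi(L))\big),\quad
\mu_1:=b_1^2\,\wt\psi_-(\k_1)^2\,\wt U(\k_1)\neq0 .
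\]
\item[(iii)] If $c(\l_*,a_+)=0$, then
\begin{gather*}
\l(L)=\l_*+\mu_2\E^{-(\k_1+\k_2)L}
\big(1+\Odr(\chi(L)+\E^{-(\k_3-\k_2)L})\big),\\
\mu_2:=2b_1b_2\,\wt\psi_-(\k_1)\wt\psi_-(\k_2)\,\wt U(\k_2)<0 .
\end{gather*}
\end{enumerate}
\end{theorem}

The eigenvalues of $H(a_+)$ are covered by reflection. At the threshold
we allow any number $N\geqslant2$ of windows with fixed half-lengths. We
denote
\[
L_k:=l_{k+1}-l_k,\quad L:=\min_kL_k,\quad \Lambda:=\max_kL_k,\quad
n_*:=\sum_{k=1}^Nn(a_k).
\]

\begin{theorem}\label{thC}
As $L\to+\infty$, the lowest $n_*$ eigenvalues of $H_W$ converge to
those of $H(a_1)\oplus\ldots\oplus H(a_N)$. There are $L_0,\e_0>0$,
depending only on $d,a_1,\ldots,a_N$, such that the following holds if
$L\geqslant L_0$ and $\Lambda\E^{-\rho L}\leqslant\e_0$.
\begin{enumerate}
\item[(i)] If at least one $a_k$ is not critical, then $H_W$ has exactly
$n_*$ eigenvalues.
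\item[(ii)] If all $a_k$ are critical, then $H_W$ has exactly $n_*+1$
eigenvalues. The largest one is simple and equals $1-\k^2$, where
\begin{equation}\label{thr}
\k=\frac{w_2}{\tau\pi\rho}\sum_{k=1}^{N-1}\beta_k\beta_{k+1}
\E^{-\rho L_k}+\Odr\big(\E^{-\rho_3L}+\Lambda\E^{-2\rho L}\big)
\end{equation}
and $\beta_k:=\wt\phi(\rho,a_k)>0$.
\end{enumerate}
\end{theorem}

The last theorem requires no large parameter.

\begin{theorem}\label{thD}
\begin{enumerate}
\item[(i)] Let $d=\pi$ or $d\leqslant\pi/2$. Then for every $W$ all
eigenvalues of $H_W$ are simple, and each eigenfunction $\psi$ satisfies
$\wt\psi(\k_1)\neq0$.
\item[(ii)] For every $d<\pi$ close enough to $\pi$ there is a set $W$
of three windows such that $H_W$ has a multiple eigenvalue.
\end{enumerate}
\end{theorem}

Let us discuss these statements. For two windows $\Lambda=L$, so the
condition on $\Lambda$ holds automatically. Theorems~\ref{thB} and
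\ref{thC} then describe the whole discrete spectrum for all $d$, $a_\pm$
and large $L$: its size is known, it is simple, and every eigenvalue has
a non-zero leading term.

The form of the expansions in Theorem~\ref{thB}(i),(ii) is due to
\cite{BE2}. What is new in these two items is that the factors
$\wt\psi_\pm(\k_1)$ never vanish. In particular, of the three
alternatives for the eigenfunctions in \cite[Theorem~2.4]{BE2} only the
first one occurs. In the notation of that paper
$\mu_1=\tau^2\pi\k_1c^2(\l_*,a_-)c(\l_*,a_+)$; the formula printed in
its arXiv version has $\tau$ in place of $\tau^2$ and the two windows
interchanged. Case (iii) does occur for every $a_+$ with
$n(a_+)\geqslant2$. Indeed, Theorem~\ref{thA} gives a zero
$\l_*\in(\l_1(a_+),\l_2(a_+))$ of $c(\cdot,a_+)$, and
Proposition~\ref{known} gives $a_-$ with $\l_1(a_-)=\l_*$.

For $N=2$, $d=\pi$ and $a_1=a_2$ the formula (\ref{thr}) agrees with
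\cite[Theorem~2.2]{BE1}. There the coefficient is a square, whereas for
different windows its sign, and with it the existence of the eigenvalue,
depends on Theorem~\ref{thA}(ii). Some bound on $\Lambda$ is necessary
for $N\geqslant3$. Two critical windows at a fixed large distance keep
their additional eigenvalue when a non-critical window is placed far
enough from them, by the proof of Lemma~\ref{decouple} below.

The largeness of $L$ is also needed for the count. Two short windows
close to each other lie inside one short window and produce one
eigenvalue, while far apart they produce two. Hence the assertion in the
arXiv version of \cite[Theorem~2.1]{BE2} that the number of eigenvalues
does not depend on the distance should be read as a uniform bound, which
is what is proved there. We do not use it.

Simplicity at all distances was stated for two equal windows and $d=\pi$
in \cite[Proposition~3.1]{BE1}. We do not know whether two windows at a
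moderate distance can produce a multiple eigenvalue when $\pi/2<d<\pi$.

\section{Analysis of a single window}

We begin with tools which apply to any $W$. Let $X^\alpha(W)$ be the
space of functions in $W_2^\alpha(\R)$ supported in $\overline W$, and
let $X(W):=X^{1/2}(W)$. Functions are real-valued except in
Lemma~\ref{zeros}. The unitary Fourier transform is denoted by $\wh u$,
so that $\wt u(s)=\sqrt{2\pi}\,\wh u(\iu s)$.

We identify a bounded symmetric form $T$ on a Hilbert space with the
corresponding operator and write $T[u]:=T(u,u)$. We call $T$
\emph{admissible} if it is the sum of a positive definite operator and a
compact one. Its minimax values are denoted by
$\theta_1(T)\leqslant\theta_2(T)\leqslant\ldots$, and $\ind T$ is the
number of negative ones. Their signs do not change if the inner product
is replaced by an equivalent one.

The partial fraction expansion of the hyperbolic cotangent gives
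\begin{equation}\label{M}
\begin{aligned}
M(z)&:=\sqrt z\coth\pi\sqrt z+\sqrt z\coth d\sqrt z\\
&\phantom{:}=\frac1\pi+\frac1d
+\sum_{j\geqslant1}w_j\Big(\frac1{\nu_j}-\frac1{z+\nu_j}\Big).
\end{aligned}
\end{equation}
This function increases strictly on $(-1,+\infty)$, vanishes at
$-\nu_0$, and behaves as $2\sqrt z$ at $+\infty$. Hence for
$\nu_0<\l\leqslant1$
\begin{equation}\label{sign}
(\xi^2-\omega^2)\,M(\xi^2-\l)>0\quad\text{for a.e. }\xi\in\R,\qquad
\omega^2:=\l-\nu_0 .
\end{equation}
The function $R(z):=M(z)+w_1/(z+1)$ is holomorphic for $\RE z>-\nu_2$,
and its derivative is positive and bounded on $[-1,+\infty)$. For $\l<1$
and $\k\geqslant0$ we introduce the forms
\[
q_\l[u]:=\int_\R M(\xi^2-\l)|\wh u|^2\di\xi,\qquad
r_\k[u]:=\int_\R R(\xi^2-1+\k^2)|\wh u|^2\di\xi
\]
on $X(W)$. They are admissible, since $X(W)$ is compactly embedded in
$L_2$, and $q_\l$ is analytic in $\l$. The next lemma is essentially
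standard, cf.~\cite{HW}.

\begin{lemma}\label{dtn}
Let $\l<1$.
\begin{enumerate}
\item[(a)] The trace maps $\ker(H_W-\l)$ bijectively onto $\ker q_\l$,
and $\ind q_\l$ is the number of eigenvalues of $H_W$ below $\l$.
\item[(b)] If $u$ is the trace of a normalized eigenfunction with the
eigenvalue $\l_*$, then $q_\l[u]=-(\l-\l_*)+\Odr((\l-\l_*)^2)$.
\item[(c)] If the support of $u$ lies strictly to the left of that of
$v$, then
\[
q_\l(u,v)=-\sum_{j\geqslant1}b_j\wt u(\k_j)\wt v(-\k_j),\quad
r_0(u,v)=-\sum_{j\geqslant2}\frac{w_j}{2\rho_j}
\wt u(\rho_j)\wt v(-\rho_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The form domain of $H_W$ consists of the $W_2^1$-functions on
$\R\times(-d,\pi)$ which vanish on the outer walls and have trace in
$X(W)$. Given $u\in X(W)$, let $E_\l u$ be the function whose Fourier
transform in $x_1$ is
\[
\wh u(\xi)\frac{\sinh k(\pi-x_2)}{\sinh k\pi}\ \text{ in }\Pi^+,\qquad
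\wh u(\xi)\frac{\sinh k(d+x_2)}{\sinh kd}\ \text{ in }\Pi^-,\qquad
k^2=\xi^2-\l .
\]
Any $\psi$ in the form domain is $E_\l u+\psi_0$, where $\psi_0$ has
zero trace, and integration by parts gives
\[
\|\nabla\psi\|^2-\l\|\psi\|^2
=q_\l[u]+\big(\|\nabla\psi_0\|^2-\l\|\psi_0\|^2\big).
\]
The last bracket is positive definite, which proves (a). Taking
$\psi=E_{\l_*}u$ we obtain $q_\l[u]\leqslant\l_*-\l$, with equality at
$\l=\l_*$. This yields (b).

To prove (c) we integrate (\ref{M}) termwise. For real $z>-1$ all terms
of the series have the sign of $z$, so dominated convergence applies.
The constants contribute nothing, the supports being disjoint, and the
multiplier $(\xi^2+\k_j^2)^{-1}$ has the kernel
$\E^{-\k_j|t-t'|}/(2\k_j)$. The same argument works for $r_0$.
\end{proof}

We will use first-order perturbation theory in the following form.

\begin{lemma}\label{pert}
Let $T$ be admissible, $\ind T=n$, $\dim\ker T=m$, and let $T$ have no
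non-zero spectrum in $(-\gamma,\gamma)$. Let $V$ be symmetric,
$\|V\|\leqslant\gamma/8$, and let $\eta_1\leqslant\ldots\leqslant\eta_m$
be the eigenvalues of the form $V$ restricted to $\ker T$. Then
$\theta_{n+m+1}(T+V)\geqslant\gamma/2$ and
\[
|\theta_{n+i}(T+V)-\eta_i|\leqslant4\|V\|^2/\gamma,\qquad i=1,\ldots,m .
\]
\end{lemma}

\begin{proof}
For $f\in\ker T$ and $g\perp\ker T$ we have
$2|V(f,g)|\leqslant4\gamma^{-1}\|V\|^2\|f\|^2+\frac\gamma4\|g\|^2$.
Hence $T+V$ lies between two block-diagonal operators. Their blocks on
$\ker T$ have the eigenvalues $\eta_i\pm4\|V\|^2/\gamma$, of modulus at
most $3\gamma/16$. The other blocks have $n$ negative eigenvalues and no
spectrum in $(-5\gamma/8,5\gamma/8)$. The minimax principle completes
the proof.
\end{proof}

In the rest of this section $W=I_a$. All three parts of
Theorem~\ref{thA} rest on one lemma.

\begin{lemma}\label{zeros}
Let $\alpha,\omega\geqslant0$, and let $p$ be a real even function such
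that $|p(\xi)|\leqslant C(1+|\xi|)^{2\alpha}$ and
$(\xi^2-\omega^2)p(\xi)>0$ a.e. Let $K$ be the space of complex-valued
$u\in X^\alpha(I_a)$ satisfying
\begin{equation}\label{null}
\int_\R p\,\wh u\,\overline{\wh v}\di\xi=0\qquad
\text{for all }v\in X^\alpha(I_a).
\end{equation}
Then $\dim K\leqslant1$. A non-zero $u\in K$ is even or odd, and the
zeros of $\wt u$ are simple and lie on the imaginary axis.
\end{lemma}

\begin{proof}
Let $0\neq u\in K$ and $\wh u(\zeta)=0$, $\zeta\in\mathbb C$. The
function
\begin{equation}\label{div}
g(t):=\iu\int_{-\infty}^t\E^{\iu\zeta(t-t')}u(t')\di t'
\end{equation}
vanishes outside $I_a$, and $(\xi-\zeta)\wh g=\wh u$. Hence
$g\in X^{\alpha+1}(I_a)$, and the real numbers
$m_k:=\int p\,\xi^k|\wh g|^2\di\xi$, $k=0,1,2$, are finite. Taking $v=g$
and $v=-\iu g'$ in (\ref{null}) we get $m_1=\zeta m_0$ and
$m_2=\zeta m_1$. If $\zeta$ is not real, then $m_0=m_1=m_2=0$, which
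contradicts $m_2-\omega^2m_0>0$.

If $\zeta$ is a real multiple zero, we divide twice and obtain
$\wh u=(\xi-\zeta)^2\wh f$ with $f\in X^{\alpha+2}(I_a)$. The choice
$v=-f''-\omega^2f$ gives
$\int p\,(\xi^2-\omega^2)(\xi-\zeta)^2|\wh f|^2\di\xi=0$, which is again
impossible.

Thus the functional $u\mapsto\wh u(\iu)$ is injective on $K$, and
$\dim K\leqslant1$. The parity follows since $K$ is invariant under
reflection.
\end{proof}

At $\l=1$ the symbol of $q_\l$ is singular. We therefore keep the
amplitude $y$ of the first transverse mode as a separate unknown and
consider the admissible form
\[
Q^a[u,y]:=r_0[u]-2w_1\int_{I_a}uy\di t+w_1\int_{I_a}(y')^2\di t
\]
on $Y_a:=X(I_a)\oplus W_2^1(I_a)$. Its kernel is described by the
equations
\begin{equation}\label{sys}
\begin{gathered}
r_0(u,v)=w_1\int_{I_a}yv\di t\quad\text{for all }v\in X(I_a),\\
-y''=u\ \text{ in }I_a,\qquad y'(\pm a)=0 .
\end{gathered}
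\end{equation}

\begin{lemma}\label{crit}
The kernel of $Q^a$ is trivial unless $a$ is critical. For critical $a$
it is spanned by a pair $(u,y)$ in which $u$ is the trace of $\phi$ and
$y(a)=\pi/2$. The functions $u$, $y$ are both even or both odd, and
$\wt u(s)>0$ for $s>0$.
\end{lemma}

\begin{proof}
Let $(u,y)$ be a non-zero solution of (\ref{sys}). The first equation
determines $y$ by $u$, so $u\neq0$. Extend $g:=-y'$ by zero. Then $g'=u$
on $\R$ and $g\in X^{3/2}(I_a)$. Substituting $v=h'$ with
$h\in X^{3/2}(I_a)$, we see that $g$ satisfies (\ref{null}) with
$\alpha=3/2$ and
\[
p(\xi)=\xi^2R(\xi^2-1)-w_1=\xi^2M(\xi^2-1).
\]
By (\ref{sign}), Lemma~\ref{zeros} applies with $\omega^2=1-\nu_0>0$.
Hence $\dim\ker Q^a\leqslant1$ and $g$ has a definite parity. The
function $u$ has the opposite parity, and so does $y$ by the first
equation. We claim that
\begin{equation}\label{pos}
y(a)\,\wt u(s)>0\qquad\text{for } s>0 .
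\end{equation}

Let $g$ be even. Then $\wt g$ is even and has only simple zeros, so
$\wt g(0)\neq0$ and $\wt g$ keeps its sign on $[0,+\infty)$. Since
$2y(a)=-\wt g(0)$ and $\wt u(s)=-s\wt g(s)$, we get (\ref{pos}).

Let $g$ be odd. Then $f:=y-y(a)$, extended by zero, lies in
$X^{5/2}(I_a)$, and $\wt g(s)=s\wt f(s)$. Hence $\wt f$ has no zeros on
$[0,+\infty)$. The first equation in (\ref{sys}) becomes
$\int p\wh f\,\overline{\wh v}\di\xi=w_1y(a)\wt v(0)$. For
$v=-f''-\omega^2f$ it gives
\[
0<\int_\R p\,(\xi^2-\omega^2)|\wh f|^2\di\xi
=-w_1\omega^2y(a)\wt f(0).
\]
As $\wt u(s)=-s^2\wt f(s)$, we again obtain (\ref{pos}).

It remains to relate (\ref{sys}) to $\phi$. Consider a solution of
$-\Delta\phi=\phi$ in $\Pi^+\cup\Pi^-$ which vanishes on the outer
walls, has the trace $u\in X(I_a)$, is bounded at infinity, and is even
in $x_2$ if $d=\pi$. Its coefficient at $\sin jx_2$ in $\Pi^+$ obeys
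$-\phi_j''+(j^2-1)\phi_j=2ju/\pi$, and similar equations hold in
$\Pi^-$. Thus the modes with transverse energy above $1$ are determined
by $u$ and decay at infinity. The remaining part is
$\frac2\pi y(x_1)\sin|x_2|$, present in $\Pi^-$ only if $d=\pi$. Here
$y$ is an arbitrary bounded solution of $-y''=u$ on $\R$, and
boundedness means $y'(\pm a)=0$.

The sum of the decaying modes is obtained from the formula for $E_\l u$
at $\l=1$ by subtracting $\frac2\pi\xi^{-2}\wh u\sin|x_2|$ in the same
strips. Therefore the jump of $-\partial\phi/\partial x_2$ across
$x_2=0$ is $R(-\partial_{x_1}^2-1)u-w_1y$. It vanishes on $I_a$ exactly
when the first equation in (\ref{sys}) holds. So the solutions of this
class in $\Pi_a$ correspond bijectively to $\ker Q^a$, and they tend to
$\frac2\pi y(a)\sin x_2$ in $\Pi^+$ as $x_1\to+\infty$. Together with
(\ref{pos}) this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
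Item (i) follows from Lemma~\ref{dtn}(a) and Lemma~\ref{zeros} with
$\alpha=1/2$, $p=M(\xi^2-\l_n)$. Item (ii) is contained in
Lemma~\ref{crit}.

The trace $u$ of $U$ is the solution of
\begin{equation}\label{U}
q_\l(u,v)=-\wt v(\k_1)\qquad\text{for all }v\in X(I_a).
\end{equation}
Hence $c(\cdot,a)$ is continuous between the eigenvalues. Let $u_n$ be
the trace of $\psi_n$. Eliminating the component orthogonal to $u_n$ and
using Lemma~\ref{dtn}(b), we find
$u=\wt u_n(\k_1)(\l-\l_n)^{-1}u_n+\Odr(1)$ as $\l\to\l_n$; see also
\cite[Lemma~3.3]{BE2}. Consequently,
\[
\wt U(\k_1)=\frac{\wt\psi_n(\k_1)^2}{\l-\l_n}+\Odr(1).
\]
By (i), $c(\l,a)$ tends to $+\infty$ as $\l\to\l_n+0$ and to $-\infty$
as $\l\to\l_{n+1}-0$. It thus vanishes in between.

Suppose now that $c(\l,a)=0$. Then $\l$ is not an eigenvalue, and
$\wt u(\k_1)=0$. By (\ref{U}) we have $u\neq0$ and $q_\l[u]=0$, which
forces $\l>\nu_0$. As in (\ref{div}) we can write $u=g'+\k_1g$ with a
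real $g\in X^{3/2}(I_a)$, so that
\[
\wt u(s)=(\k_1-s)\,\wt g(s).
\]
For $v=h'+\k_1h$, $h\in X^{3/2}(I_a)$, the right-hand side of (\ref{U})
vanishes. Thus $g$ satisfies (\ref{null}) with $\alpha=3/2$ and
$p=(\xi^2+\k_1^2)M(\xi^2-\l)$, and $\wt g$ has no positive zeros. The
choice $h=g$ gives $q_\l[g']=-\k_1^2q_\l[g]$, while (\ref{sign}) gives
$q_\l[g']>\omega^2q_\l[g]$. Therefore $q_\l[g]<0$. Finally
$q_\l(g',g)=0$, the integrand being odd, and (\ref{U}) with $v=g$ yields
$\wt g(\k_1)=-\k_1q_\l[g]>0$. Hence $\wt g>0$ on $(0,+\infty)$, and
$\wt u(s)<0$ for $s>\k_1$.
\end{proof}

\section{Reduction of the problem with distant windows}

We translate each window to the origin and identify $u\in X(W)$ with
$(u_1,\ldots,u_N)\in\bigoplus_kX(I_{a_k})$. This space does not depend
on the positions of the windows, and neither do the constants below.
Since $|\wt u_k(s)|\leqslant C\E^{a_k|s|}\|u_k\|$, the series in
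Lemma~\ref{dtn}(c) for two different windows converge in norm. Their
tails starting from the $j$-th term are $\Odr(\E^{-\k_jL})$ and
$\Odr(\E^{-\rho_jL})$, respectively.

\begin{lemma}\label{decouple}
As $L\to+\infty$, the lowest $n_*$ eigenvalues of $H_W$ converge to
those of $\bigoplus_kH(a_k)$, and any further eigenvalue tends to $1$.
\end{lemma}

\begin{proof}
Let $\l<1$ not be an eigenvalue of any $H(a_k)$. The form $q_\l$ differs
by $\Odr(\E^{-\k_1L})$ from the direct sum of the one-window forms,
which is invertible. The two indices therefore coincide for large $L$,
and we apply Lemma~\ref{dtn}(a).
\end{proof}

Near the threshold we put $\l=1-\k^2$, $\k>0$, and use the space
$Y:=\bigoplus_kY_{a_k}$, identified with $X(W)\oplus W_2^1(W)$. Let
$\mathcal N_\k[y]$ be the minimum of $\int_\R((z')^2+\k^2z^2)\di t$ over
all $z\in W_2^1(\R)$ equal to $y$ on $W$. We set
\[
Q_\k[u,y]:=r_\k[u]-2w_1\int_Wuy\di t+w_1\mathcal N_\k[y].
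\]
Denote the window edges by $t_k^\pm:=l_k\pm a_k$ and the gap lengths by
$h_k:=t_{k+1}^--t_k^+$. Let $Q:=\bigoplus_kQ^{a_k}$ and
\begin{align*}
T[u,y]&:=Q[u,y]+w_1\sum_{k=1}^{N-1}
\frac{\big(y(t_{k+1}^-)-y(t_k^+)\big)^2}{h_k},\\
D[u]&:=\sum_{k<m}\sum_{j\geqslant2}\frac{w_j}{\rho_j}\,
\E^{-\rho_j(l_m-l_k)}\,\wt u_k(\rho_j)\,\wt u_m(-\rho_j),
\end{align*}
so that $\|D\|=\Odr(\E^{-\rho L})$. Finally, put $Q_0:=T-D$.

\begin{lemma}\label{reduce}
For every $\k\geqslant0$ the number of eigenvalues of $H_W$ below
$1-\k^2$ is $\ind Q_\k$. Moreover, $\ind Q=n_*$ and
\begin{equation}\label{Qk}
Q_\k=T-D+w_1\k\big(y(t_1^-)^2+y(t_N^+)^2\big)+Z_\k,\qquad
0\leqslant Z_\k\leqslant C\Lambda\k^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\k>0$, and let $y_u$ be the restriction of
$(-\partial_t^2+\k^2)^{-1}u$ to $W$. Completing the square we obtain
\[
Q_\k[u,y]=q_{1-\k^2}[u]+w_1\mathcal N_\k[y-y_u].
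\]
Since $\mathcal N_\k$ is positive definite, $\ind Q_\k=\ind q_{1-\k^2}$.
This gives the first claim for $\k>0$.

The two half-lines contribute $\k y(t_1^-)^2$ and $\k y(t_N^+)^2$ to
$\mathcal N_\k[y]$. The $k$-th gap contributes at least
$(y(t_{k+1}^-)-y(t_k^+))^2/h_k$, and linear interpolation shows that the
excess is at most $C\k^2h_k\|y\|^2$. Furthermore,
$0\leqslant r_\k-r_0\leqslant C\k^2$, and
$r_0[u]=\sum_kr_0[u_k]-D[u]$ by Lemma~\ref{dtn}(c). This proves
(\ref{Qk}).

For fixed $W$ we thus have $Q_\k\geqslant Q_0$, and $Q_\k\to Q_0$ in
norm as $\k\to0$. Hence $\ind Q_\k=\ind Q_0$ for small $\k$, which is
the first claim for $\k=0$. The same argument for one window, where
$Q_0=Q^a$, gives $\ind Q^a=n(a)$.
\end{proof}

\begin{lemma}\label{gap}
There is $c_0>0$ such that for large $L$ one has
$\theta_{n_*}(T)\leqslant-c_0$, and the following holds.
\begin{enumerate}
\item[(a)] If some $a_k$ is not critical, then
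$\theta_{n_*+1}(T)\geqslant c_0/\Lambda$.
\item[(b)] If all $a_k$ are critical, then $\theta_{n_*+1}(T)=0$ and
$\theta_{n_*+2}(T)\geqslant c_0/\Lambda$. The kernel of $T$ is spanned
by a vector $\Phi=(u,y)\in Y$, independent of the positions of the
windows, for which $|y(t_k^\pm)|=\pi/2$ and
\begin{equation}\label{bb}
\wt u_k(\rho)\,\wt u_{k+1}(-\rho)=\beta_k\beta_{k+1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The form $J:=w_1\sum_k(y(t_{k+1}^-)-y(t_k^+))^2$ on $Y$ does not depend
on the positions. For large $L$
\[
Q+\Lambda^{-1}J\leqslant T\leqslant Q+2L^{-1}J .
\]
The upper bound and $\ind Q=n_*$ give the estimate for $\theta_{n_*}$.
By Lemma~\ref{pert}, the minimax values of $Q+\Lambda^{-1}J$ which
follow the first $n_*$ are $\eta_i/\Lambda+\Odr(\Lambda^{-2})$, where
$\eta_i\geqslant0$ are the eigenvalues of $J$ on $\ker Q$. All further
ones exceed a positive constant.

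Let us find the vectors in $\ker Q$ on which $J$ vanishes. By
Lemma~\ref{crit}, the $k$-th component of a vector in $\ker Q$ is zero
if $a_k$ is not critical. In any case it is determined by $y(t_k^-)$,
and $|y(t_k^+)|=|y(t_k^-)|$. The equation $J=0$ means that
$y(t_{k+1}^-)=y(t_k^+)$ for all $k$. If one window is not critical, all
the components must vanish. Then all $\eta_i$ are positive, and (a)
follows.

If all windows are critical, the solutions form a line. We choose $\Phi$
on it with $y(t_1^-)=\pi/2$. Exactly one $\eta_i$ vanishes, and
$T\Phi=0$. This gives the claims on $\theta_{n_*+1}$ and
$\theta_{n_*+2}$. By the parity statement of Lemma~\ref{crit},
$\wt u_k(\pm\rho)=\frac2\pi y(t_k^\pm)\beta_k$, and (\ref{bb}) follows.
\end{proof}

\section{Proofs of Theorems~\ref{thB}--\ref{thD}}

\begin{proof}[Proof of Theorem~\ref{thB}]
The number of eigenvalues converging to $\l_*$ is given by
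Lemma~\ref{decouple}, and the inequalities for $\mu$, $\mu_1$, $\mu_2$
by Theorem~\ref{thA}. It remains to derive the expansions.

We describe $u\in X(W)$ by $u_-(t):=u(t-L/2)$ on $I_{a_-}$ and
$u_+(t):=u(L/2-t)$ on $I_{a_+}$. Let $A_\pm(\l)$ be the one-window
forms. By Lemma~\ref{dtn}(c),
\begin{gather*}
q_\l[u]=A_-(\l)[u_-]+A_+(\l)[u_+]-2\big(B(\l)u_-,u_+\big),\\
\big(B(\l)u_-,u_+\big)=\sum_{j\geqslant1}b_j\E^{-\k_jL}\,
\wt u_-(\k_j)\,\wt u_+(\k_j).
\end{gather*}
From now on $\k_j$ and $b_j$ are evaluated at $\l_*$, and
$\delta:=\l-\l_*$. For $|\delta|\leqslant1/L$ termwise estimates give
\begin{equation}\label{B}
\|B(\l)\|=\Odr(\E^{-\k_1L}),\qquad\|B'(\l)\|=\Odr(L\E^{-\k_1L}).
\end{equation}
Let $v_\pm$ be the traces of $\psi_\pm$, when defined. We multiply the
inner products in $X(I_{a_\pm})$ by constants so that these are unit
vectors.

In case (i) put $\e:=\E^{-\k_1L}$ and let $|\delta|\leqslant2\mu\e$. The
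operator $A:=A_-(\l_*)\oplus A_+(\l_*)$ has the kernel spanned by
$v_\pm$, and $\|q_\l-A\|=\Odr(\e)$. By Lemma~\ref{dtn}(b) and (\ref{B}),
the matrix of $q_\l-A$ on this kernel is
\[
-\begin{pmatrix}\delta&\mu\e\\ \mu\e&\delta\end{pmatrix}
+\Odr\big(L\e^2+\E^{-\k_2L}\big).
\]
Let $n:=\ind A$. By Lemma~\ref{pert}, $\theta_{n+1}(q_\l)$ and
$\theta_{n+2}(q_\l)$ equal $-\delta-\mu\e$ and $-\delta+\mu\e$ up to the
same error. The $i$-th eigenvalue of $H_W$ lies below $\l$ if and only
if $\theta_i(q_\l)<0$. This proves (i).

In the other two cases $A_+(\l)$ is invertible near $\l_*$ and has a
constant index. Completing the square in $u_+$ we get
\[
\ind q_\l=\ind A_+(\l_*)+\ind\big(A_-(\l)+S(\l)\big),\qquad
S:=-B^*A_+^{-1}B .
\]
Let now $n:=\ind A_-(\l_*)$. Then $\l(L)<\l$ if and only if
$\theta_{n+1}(A_-(\l)+S(\l))<0$. Let $e_j\in X(I_{a_+})$ represent the
functional $v\mapsto\wt v(\k_j)$. We have
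\[
S(\l_*)[v]=\sum_{i,j\geqslant1}b_ib_js_{ij}\E^{-(\k_i+\k_j)L}\,
\wt v(\k_i)\wt v(\k_j),\qquad s_{ij}:=-\big(A_+(\l_*)^{-1}e_i,e_j\big),
\]
where $|s_{ij}|\leqslant C\E^{a_+(\k_i+\k_j)}$, and
$s_{1j}=s_{j1}=\wt U(\k_j)$ by (\ref{U}).

Put $\e:=\E^{-2\k_1L}$ in case (ii). In case (iii), where $s_{11}=0$,
put $\e:=\E^{-(\k_1+\k_2)L}$. In both cases
$\|S(\l_*)\|\leqslant C_1\e$. For $|\delta|\leqslant2C_1\e$ the
estimates (\ref{B}) give $\|S(\l)-S(\l_*)\|=\Odr(\e L\E^{-2\k_1L})$.
Lemma~\ref{pert} applied to $A_-(\l_*)$ yields
\[
\theta_{n+1}\big(A_-(\l)+S(\l)\big)
=-\delta+S(\l_*)[v_-]+\Odr\big(\e L\E^{-2\k_1L}\big).
\]
Hence $\l(L)-\l_*=S(\l_*)[v_-]+\Odr(\e L\E^{-2\k_1L})$. In case (ii) the
term $i=j=1$ of the series equals $\mu_1\e$, and the rest is
$\Odr(\E^{-(\k_1+\k_2)L})$. In case (iii) the terms $(1,2)$ and $(2,1)$
add up to $\mu_2\e$, and the rest is
$\Odr(\E^{-2\k_2L}+\E^{-(\k_1+\k_3)L})$.
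\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
The convergence was shown in Lemma~\ref{decouple}. Put
$\e:=\E^{-\rho L}$, so that $\Lambda\e\leqslant\e_0$ and
$\|D\|\leqslant C\e_0/\Lambda$. If some window is not critical and
$\e_0$ is small, Lemma~\ref{gap} gives
$\theta_{n_*}(Q_0)<0<\theta_{n_*+1}(Q_0)$. By Lemma~\ref{reduce} this
proves (i).

Let all windows be critical, and denote by $\k_*$ the leading term in
(\ref{thr}). All $\beta_k$ are positive by Theorem~\ref{thA}(ii), so
$C^{-1}\e\leqslant\k_*\leqslant C\e$. For $0\leqslant\k\leqslant2\k_*$
the form $V:=Q_\k-T$ has norm $\Odr(\e)$ by (\ref{Qk}). The relations
(\ref{Qk}), (\ref{bb}) and $w_1\pi^2/2=\tau\pi$ show that
\[
V[\Phi]=\tau\pi\k-\frac{w_2}{\rho}\sum_{k=1}^{N-1}
\beta_k\beta_{k+1}\E^{-\rho L_k}+\Odr\big(\E^{-\rho_3L}+\Lambda\e^2\big).
\]
Here the remainder absorbs $Z_\k$, the modes $j\geqslant3$, and the
pairs of non-adjacent windows. For small $\e_0$ we may apply
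Lemma~\ref{pert} with $\gamma=c_0/\Lambda$. It gives
$\theta_{n_*+2}(Q_\k)>0$ and
\[
\|\Phi\|^2\,\theta_{n_*+1}(Q_\k)
=\tau\pi(\k-\k_*)+\Odr\big(\E^{-\rho_3L}+\Lambda\e^2\big).
\]
If $L_0$ is large and $\e_0$ is small, the remainder is less than $\k_*$
in modulus. Taking $\k=0$ we find $\ind Q_0=n_*+1$, and this is the
number of eigenvalues. The last of them lies below $1-\k^2$ if and only
if $\theta_{n_*+1}(Q_\k)<0$, which yields (\ref{thr}). It is simple
because the other $n_*$ eigenvalues stay away from $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}(i)]
The assumption means that $\nu_2=4$. Let $\l<1$ be an eigenvalue and put
$s:=\sqrt{5/4-\l}$. Then $\k_1<s<\k_2$ and $s>1/2$. We first show that
\begin{equation}\label{accr}
\RE M\big(-(s+\iu\xi)^2-\l\big)>0\qquad\text{for all }\xi\in\R .
\end{equation}
Consider the function
\begin{equation}\label{h}
h(z):=\sqrt z\coth\pi\sqrt z+\frac2{\pi(z+1)}
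=\frac3\pi+\frac{2z}\pi\sum_{j\geqslant2}\frac1{j^2+z}.
\end{equation}
We use the sums $\sum_{j\geqslant2}(j^2-1)^{-1}=3/4$ and
$\sum_{j\geqslant1}(4j^2-1)^{-1}=1/2$, and the inequality
$\nu-\frac54\geqslant\frac{11}{12}(\nu-1)$ for $\nu\geqslant4$. They
give $h(-1)=3/(2\pi)$ and $h(-5/4)\geqslant21/(22\pi)$. If $d=\pi$, then
$R=2h$. If $d\leqslant\pi/2$, then $R(-k^2)=h(-k^2)+k\cot dk$, and for
$k^2\leqslant5/4$ the last term is not less than $k\cot(\pi k/2)$. The
latter vanishes at $k=1$, and at $k^2=5/4$ it equals
\[
\frac2\pi\Big(1-\frac52\sum_{j\geqslant1}\frac1{4j^2-5/4}\Big)
\geqslant-\frac{16}{22\pi}.
\]
In both cases, therefore,
\begin{equation}\label{Rval}
R(-5/4)>0,\qquad R(-1)\geqslant\frac{3\tau}{2\pi}>\frac{w_1}2 .
\end{equation}

For $z=-(s+\iu\xi)^2-\l$ we have $z+1=t-2\iu s\xi$ with $t:=\xi^2-1/4$.
Since $\RE(z+\nu_j)^{-1}\leqslant(\RE z+\nu_j)^{-1}$ for $j\geqslant2$,
the series (\ref{M}) gives
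\[
\RE M(z)\geqslant R(t-1)-\frac{w_1t}{t^2+4s^2\xi^2}.
\]
For $t\leqslant0$ the right-hand side is at least $R(-5/4)$, because $R$
increases on $(-4,+\infty)$. For $t>0$ the denominator is at least
$t^2+\xi^2=(t+1/2)^2\geqslant2t$, so the right-hand side is at least
$R(-1)-w_1/2$. Now (\ref{accr}) follows from (\ref{Rval}).

Suppose that $u\in\ker q_\l$ and $\wt u(\k_1)=0$. The function
$v(t):=\E^{2st}u(t)$ belongs to $X(W)$, and $q_\l(u,v)=0$ means that
\[
F(\zeta):=M(-\zeta^2-\l)\,\wt u(\zeta)\,\wt u(2s-\zeta)
\]
has zero integral over the imaginary axis. In the strip
$0\leqslant\RE\zeta\leqslant s$ the first factor has only the simple
pole $\k_1$, and this pole is cancelled by the zero of $\wt u$. The same
factor is $\Odr(|\zeta|)$ at infinity in the strip, and the functions
$\E^{\sigma t}u$, $0\leqslant\sigma\leqslant2s$, are bounded in
$W_2^{1/2}(\R)$. Hence $F$ is integrable over the strip and over its two
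boundary lines, and we may move the contour to $\RE\zeta=s$. We obtain
\[
\int_\R M\big(-(s+\iu\xi)^2-\l\big)\,|\wt u(s+\iu\xi)|^2\di\xi=0,
\]
and (\ref{accr}) implies $u=0$. Thus the functional $u\mapsto\wt u(\k_1)$
is injective on $\ker q_\l$, which proves both claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}(ii)]
Define a small $\e>0$ by $\nu_2=\pi^2/d^2=1+3\e^2$, and fix
$\l:=1-\e^2$. Then $\k_1=\e$ and $\k_2=2\e$. We take a window of
half-length $a_0$ centered at zero and two windows of half-length $a_1$
centered at $\pm L$, where $L:=\e^{-1}\ln2$. They are labelled by
$k=0,\pm1$. We will choose $a_0$, $a_1$ so that $\ker q_\l$ contains
both an even and an odd function.

Separating two poles in (\ref{M}) we write
\[
q_\l[u]=P[u]-\iint G(t-t')u(t)u(t')\di t\di t',\qquad
G(t):=b_1\E^{-\e|t|}+b_2\E^{-2\e|t|}.
\]
The form $P$ has the symbol $h(z)+\frac\pi dh(z/\nu_2)$, where
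$z=\xi^2-\l$ and $h$ is given by (\ref{h}). Since $h$ increases and
$h(-1)>0$, this symbol is comparable to $1+|\xi|$ uniformly in $\e$. The
function $G$ is Lipschitz uniformly in $\e$, and
\[
\pi\e\,G(kL)=g_k+\Odr(\e^2),\qquad
g_0=\tfrac32,\quad g_1=\tfrac58,\quad g_2=\tfrac9{32}.
\]
Let
\[
\sigma(a):=\pi\e\min\{P[u]:\ u\in X(I_a),\ \wt u(0)=1\}.
\]
This function is non-increasing. Rescaling to $I_1$ shows that it is
continuous, and comparable to $\e a^{-2}$ for $a\leqslant1$. Put
$\sigma_k:=\sigma(a_{|k|})$. The conditions
\[
\tfrac1{100}\leqslant\sigma_0\leqslant2,\qquad
1\leqslant\sigma_1\leqslant\tfrac54
\]
therefore define a closed rectangle in the plane $(a_0,a_1)$, on which
$a_0,a_1=\Odr(\sqrt\e)$.

Write $u_k=m_kv_k+u_k^\perp$, where $v_k$ is the minimizer defining
$\sigma_k$ and $m_k:=\wt u_k(0)$. Then $P(v_k,u_k^\perp)=0$. We use the
norm
\[
\|u\|_*^2:=\pi\e\sum_kP[u_k]
=\sum_k\sigma_km_k^2+\pi\e\sum_kP[u_k^\perp].
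\]
The terms of $P$ which couple different windows are given by the series
of Lemma~\ref{dtn}(c) over $j\geqslant3$. They are $\Odr(\E^{-L})$ as
forms on $L_2$. Replacing $G$ by its values at the differences of the
centers causes the error $\Odr(\e)\|u\|_{L_2}^2$. Hence, uniformly on
the rectangle as $\e\to0$,
\[
\pi\e\,q_\l[u]=\sum_k\sigma_km_k^2-\sum_{j,k}g_{|j-k|}m_jm_k
+\pi\e\sum_kP[u_k^\perp]+o(1)\|u\|_*^2 .
\]
On odd and on even functions the part containing the $m_k$ equals,
respectively,
\[
2\big(\sigma_1-\tfrac{39}{32}\big)m_1^2\qquad\text{and}\qquad
\big(\sigma_0-\tfrac32\big)m_0^2-\tfrac52m_0m_1
+2\big(\sigma_1-\tfrac{57}{32}\big)m_1^2 .
\]
The first form is negative for $\sigma_1=1$ and positive for
$\sigma_1=5/4$. The second one is negative definite for
$\sigma_0=1/100$, since its diagonal is negative and its determinant is
at least $\frac{149}{100}\cdot\frac{17}{16}-\frac{25}{16}>0$. For
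$\sigma_0=2$ it is positive on the line $m_1=0$.

Let $q^{\rm odd}$ and $q^{\rm even}$ be the two parts of $q_\l$. We
conclude that for small $\e$ the function $\theta_1(q^{\rm odd})$ has
opposite signs on one pair of opposite sides of the rectangle, and
$\theta_2(q^{\rm even})$ has opposite signs on the other pair. Both
functions are continuous in $(a_0,a_1)$, because the forms become norm
continuous after each window is rescaled to $I_1$. By the
Poincar\'e--Miranda theorem they have a common zero. At this point
$\dim\ker q_\l\geqslant2$, and Lemma~\ref{dtn}(a) completes the proof.
\end{proof}

\end{document}
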